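# A one-lemma proof of the tracking theorems for prediction-correction methods

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simonetto, Mokhtari, Koppel, Leus and Ribeiro proved that an Euler prediction followed by gradient steps tracks the minimizer of a time-varying strongly convex function with error $O(h^2)$, where $h$ is the sampling period. We give a short proof with the same constants. We move the current minimizer by the algorithm's own prediction step and estimate the gradient there by one integration along a segment. The proof uses no differential equation, no implicit function theorem, and no estimate on the variation of the inverse Hessian. The same lemma proves the Newton and finite-difference versions of the theorem. It also shows that the restriction on $h$ in the $O(h^2)$ bound is unnecessary.

## 1. Setting and statements

Let $f(x;t)$ be defined for $x\in\mathbb R^n$ and $t\ge t_0$. Write $g=\nabla_x f$, $H=\nabla_{xx}f$ and $g_t=\partial g/\partial t$. Norms are Euclidean norms and the induced operator norms. We assume that $g$ is continuously differentiable and that, with $m>0$,

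$$
mI\preceq H(x,t)\preceq LI,\qquad \|g_t(x,t)\|\le C_0, \tag{1}
$$

$$
\begin{aligned}
\|H(x,t)-H(y,s)\|&\le C_1\|x-y\|+C_2|t-s|,\\
\|g_t(x,t)-g_t(y,s)\|&\le C_2\|x-y\|+C_3|t-s|.
\end{aligned} \tag{2}
$$

Assumptions 1 and 2 of [1] consist of (1) and the bounds

$$
\|\nabla_{xxx}f\|\le C_1,\qquad \|\nabla_{xtx}f\|=\|\nabla_{txx}f\|\le C_2,\qquad \|\nabla_{ttx}f\|\le C_3 .
$$

These imply (2) by the mean value inequality, so our setting includes that of [1].

Let $x^*(t)$ be the unique minimizer of $f(\cdot\,;t)$. Fix $h>0$ and an integer $\tau\ge1$. Put $t_k=t_0+kh$ and $x_k^*=x^*(t_k)$.

**The algorithms of [1].** From $x_k$, one predicts

$$
p_k=x_k+hv_k,\qquad\text{where}\quad H(x_k,t_k)\,v_k+b_k=0. \tag{3}
$$

The vector $b_k$ is either the exact derivative $g_t(x_k,t_k)$ or the backward difference $\big(g(x_k,t_k)-g(x_k,t_k-h)\big)/h$. In the second case the assumptions are understood to hold from time $t_0-h$, which the first step uses.

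The point $x_{k+1}$ is obtained from $p_k$ by $\tau$ correction steps of one of two kinds:

| Correction step | Exact derivative | Backward difference |
|---|---|---|
| $w\mapsto w-\gamma\, g(w,t_{k+1})$, with $0<\gamma<2/L$ | GTT | AGT |
| $w\mapsto w-H(w,t_{k+1})^{-1}g(w,t_{k+1})$ | NTT | ANT |

The tracking error is $e_k=\|x_k-x_k^*\|$. With $V=C_0/m$, the constants of [1] are

$$
\delta_1=\frac{C_1V+C_2}{m},\qquad
\delta_2=\frac{C_1V^2+2C_2V+C_3}{2m},\qquad
\sigma=1+h\delta_1,
$$

$$
\rho=\max\{|1-\gamma m|,\,|1-\gamma L|\}<1 .
$$

Put $q=\rho^\tau$. Let $\delta=\delta_2$ for the exact derivative, and $\delta=\delta_2+C_3/(2m)$ for the backward difference.

The main theorem of [1] is the GTT case of the following statement.

**Theorem A** ([1, Theorems 1 and 3]). *For GTT and AGT, started at any $x_0$:*

*(i) For every $h>0$,*
$$
e_k\le q^ke_0+q\,(2Vh+\delta h^2)\,\frac{1-q^k}{1-q}.
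$$

*(ii) If $q\sigma<1$, then*
$$
e_k\le (q\sigma)^ke_0+q\,\delta h^2\,\frac{1-(q\sigma)^k}{1-q\sigma}.
$$

For the Newton version, put $K=C_1/(2m)$. This is $1/Q$ in the notation of [1].

**Theorem B** ([1, Theorems 2 and 4]). *Let $c>0$, and suppose that*
$$
h\le1,\qquad K^{2\tau-1}\big((1+\delta_1)c+\delta\big)^{2\tau}h^{4\tau-2}\le c,\qquad e_0\le ch^2 .
$$
*Then NTT and ANT satisfy $e_k\le K^{2\tau-1}(\sigma c+\delta)^{2\tau}h^{4\tau}$ for all $k\ge1$.*

## 2. Earlier proofs and what is new

### Earlier proofs

The difficulty in both theorems is the prediction estimate

$$
\|p_k-x_{k+1}^*\|\le\sigma e_k+\delta h^2. \tag{4}
$$

The proof in [1] treats (3) as Euler's method for the equation $\dot x=F(x,t)$, where $F=-H^{-1}g_t$. It has three ingredients:

1. The path $x^*(t)$ is smooth and solves this equation.
2. The truncation error is at most $\delta_2h^2$. This is shown by differentiating $H^{-1}g_t$ in $x$ and in $t$.
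3. The field $F$ is $\delta_1$-Lipschitz in $x$. This is shown with a perturbation identity for matrix inverses.

Reaching (4) in this way takes about twenty-five displayed formulas. A further appendix treats backward differences.

Simonetto and Dall'Anese [2, Theorem 4] recover the $O(h^2)$ result as a limiting case of a more general scheme. They use generalized equations and implicit function theorems, and arrive at the same condition $q\sigma<1$. The recent paper [6] takes its error recursion from [2].

Bastianello, Simonetto and Carli [3] bound a Taylor remainder of the gradient directly; see also the survey [4]. Their predictor differs from (3), and their remainder contains a term quadratic in $e_k$, so it does not give (4). Kamijima, Marumo and Takeda [5] give a short analysis of a different, extrapolation-based algorithm, using bounds on derivatives of $x^*(t)$.

The original argument is the most direct earlier proof of Theorem A that I know.

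### What is new

We replace all three ingredients by one lemma, proved by one integration. The prediction adds the same vector $hv_k$ to whatever point it is applied to, so we apply it to $x_k^*$ as well as to $x_k$. A translation preserves distances. It therefore remains only to show that the gradient at $x_k^*+hv_k$ is small. No second velocity is introduced, and no two inverse Hessians are compared.

The proofs give slightly more than Theorems A and B. The term $\delta h^2$ in A(i) can be deleted, and the order $h^{4\tau}$ in B improves to $h^{2^{\tau+1}}$. The same lemma also gives the following strengthening of A(ii), which to my knowledge is new.

**Theorem C.** *For GTT and AGT, for every $x_0$ and every $h>0$,*
$$
e_k\le(1+kh\delta_1)\,q^ke_0+q\,\delta h^2\,\frac{1-q^k}{1-q}.
$$
*In particular, $\limsup_k e_k\le q\delta h^2/(1-q)$, whether or not $q\sigma<1$.*

### Credit for the ideas

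That the predictor nearly preserves the gradient is the motivation given for it in [1]. The gradient norm is used to measure tracking error in continuous time in [8]. Liu and Grigas [7] bound it by Taylor expansion along Euler steps for regularization paths, and the case $y=x_k$ of our lemma is an analogue of their estimate. The additional step here is to allow $y\ne x_k$. This avoids converting $e_k$ into a gradient norm, which would cost a factor $L/m$.

The estimates for a single gradient or Newton step are classical [9], and we reprove them. The argument for A(i) is the usual one for methods without prediction [4, Theorem 1].

## 3. Proof of Theorem A

For fixed $t$,

$$
g(x,t)-g(y,t)=A(x-y),\qquad A=\int_0^1H\big(y+s(x-y),t\big)\,ds. \tag{5}
$$

The matrix $A$ is symmetric with spectrum in $[m,L]$, so $\|I-\gamma A\|\le\rho$. Hence a gradient step is a $\rho$-contraction, and it fixes $x^*(t)$. Taking $y=x^*(t)$ in (5) also gives

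$$
\|x-x^*(t)\|\le\|g(x,t)\|/m. \tag{6}
$$

Both choices of $b_k$ satisfy

$$
\|v_k\|\le V,\qquad \|g_t(x_k,t_k)-b_k\|\le m(\delta-\delta_2)h. \tag{7}
$$

For the exact derivative this is immediate from (1) and (3). The backward difference is the average of $g_t(x_k,\cdot)$ over $[t_k-h,t_k]$. It therefore has norm at most $C_0$, and by (2) it lies within $C_3h/2$ of $g_t(x_k,t_k)$. This gives (7) in that case too.

**Lemma.** *For every $y\in\mathbb R^n$,*
$$
\|g(y+hv_k,t_{k+1})-g(y,t_k)\|\le m\big(h\delta_1\|y-x_k\|+\delta h^2\big).
$$

*Proof.* Drop the index $k$. Put $d=\|y-x\|$ and $\varphi(s)=g(y+sv,t+s)$. Differentiate $\varphi$ and subtract $H(x,t)v+b=0$:

$$
\varphi'(s)=\big[H(y+sv,t+s)-H(x,t)\big]v+\big[g_t(y+sv,t+s)-g_t(x,t)\big]+\big[g_t(x,t)-b\big].
$$

We have $\|y+sv-x\|\le d+sV$. By (2), the first two terms together have norm at most

$$
\big(C_1(d+sV)+C_2s\big)V+C_2(d+sV)+C_3s=m(\delta_1d+2\delta_2s).
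$$

By (7), the third has norm at most $m(\delta-\delta_2)h$. Integrate over $0\le s\le h$. ∎

*Proof of Theorem A.* Let $z=x_k^*+hv_k$. Then $\|p_k-z\|=e_k$. Apply (6) at $z$, and then the Lemma with $y=x_k^*$, for which $g(y,t_k)=0$:

$$
\|p_k-x_{k+1}^*\|\le e_k+\frac{\|g(z,t_{k+1})\|}{m}\le e_k+h\delta_1e_k+\delta h^2 .
$$

This is (4). The $\tau$ gradient steps multiply the distance to $x_{k+1}^*$ by at most $q$. Thus $e_{k+1}\le q\sigma e_k+q\delta h^2$, and iterating gives (ii).

For (i), the bound $\|g_t\|\le C_0$ gives $\|g(x_k^*,t_{k+1})\|\le C_0h$. So $\|x_k^*-x_{k+1}^*\|\le Vh$ by (6), and

$$
e_{k+1}\le q\big(e_k+h\|v_k\|+\|x_k^*-x_{k+1}^*\|\big)\le q\,(e_k+2Vh).
$$

Iterating gives (i), even without the term $\delta h^2$. ∎

Letting $k\to\infty$ gives $\limsup_k e_k\le 2qVh/(1-q)$ for every $h$, and $\limsup_k e_k\le q\delta h^2/(1-q\sigma)$ when $q\sigma<1$. For GTT, these are the two bounds of [1, Corollary 1].

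## 4. Proof of Theorem B

The proof of (4) did not use the correction step, so (4) holds for NTT and ANT as well.

Fix a time and suppress it from the notation. Let $w^+=w-H(w)^{-1}g(w)$, and let $A$ be the matrix in (5) for the pair $(w,x^*)$. Then

$$
H(w)(w^+-x^*)=(H(w)-A)(w-x^*).
$$

By (2),
$$
\|H(w)-A\|\le\int_0^1C_1(1-s)\|w-x^*\|\,ds=\frac{C_1}{2}\|w-x^*\|.
$$

Hence $\|w^+-x^*\|\le K\|w-x^*\|^2$. It follows that $\tau$ Newton steps started within distance $B$ of $x^*$ end within distance $(KB)^{2^\tau-1}B$.

Take $B=(\sigma c+\delta)h^2>0$. Since $h\le 1$, we have $\sigma\le1+\delta_1$. The second hypothesis on $h$, multiplied by $h^2$, then gives

$$
(KB)^{2\tau-1}B\le ch^2\le B.
$$

In particular, $KB\le1$. If $e_k\le ch^2$, then (4) gives $\|p_k-x_{k+1}^*\|\le B$. Since $2^\tau\ge2\tau$,

$$
e_{k+1}\le(KB)^{2^\tau-1}B\le(KB)^{2\tau-1}B\le ch^2 .
$$

By induction this chain holds for every $k\ge0$. Its second bound is the assertion of Theorem B. Its first bound is the sharper estimate

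$$
e_k\le K^{2^\tau-1}(\sigma c+\delta)^{2^\tau}h^{2^{\tau+1}}\qquad(k\ge1).\qquad ∎
$$

## 5. Proof of Theorem C

In Section 3 the comparison point was reset to the minimizer at every step. We now start it at the minimizer once and let it run.

Let $T_k$ denote $\tau$ gradient steps at time $t_k$, so that $x_{k+1}=T_{k+1}(x_k+hv_k)$. Using the same vectors $v_k$, define

$$
y_0=x_0^*,\qquad y_{k+1}=T_{k+1}(y_k+hv_k).
$$

Translations preserve distances and each $T_k$ is a $q$-contraction. Therefore

$$
\|x_k-y_k\|\le q^ke_0. \tag{8}
$$

A gradient step also contracts the gradient. Indeed, (5) applied to the points $w-\gamma g(w,t)$ and $w$ gives

$$
g\big(w-\gamma g(w,t),\,t\big)=(I-\gamma A)\,g(w,t),
$$

and $\|I-\gamma A\|\le\rho$. Put $r_k=\|g(y_k,t_k)\|/m$, so that $r_0=0$. The Lemma with $y=y_k$, together with (8), yields

$$
r_{k+1}\le q\big(r_k+h\delta_1q^ke_0+\delta h^2\big).
$$

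By induction,

$$
r_k\le kh\delta_1q^ke_0+\delta h^2\,(q+q^2+\dots+q^k).
$$

Finally, (6) and (8) give $e_k\le\|x_k-y_k\|+\|y_k-x_k^*\|\le q^ke_0+r_k$. ∎

Since $1+kh\delta_1\le\sigma^k$ and $q\le q\sigma$, each term in Theorem C is at most the corresponding term in Theorem A(ii). The asymptotic bound in A(ii) blows up as $q\sigma$ approaches $1$. Theorem C shows that the actual error does not: the $O(h^2)$ bound holds for every sampling period, with a constant independent of $h$.

## References

[1] A. Simonetto, A. Mokhtari, A. Koppel, G. Leus and A. Ribeiro, A class of prediction-correction methods for time-varying convex optimization, *IEEE Trans. Signal Process.* 64 (2016), 4576–4591. arXiv:1509.05196.

[2] A. Simonetto and E. Dall'Anese, Prediction-correction algorithms for time-varying constrained optimization, *IEEE Trans. Signal Process.* 65 (2017), 5481–5494. arXiv:1611.03681.

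[3] N. Bastianello, A. Simonetto and R. Carli, Prediction-correction for nonsmooth time-varying optimization via forward-backward envelopes, arXiv:1902.03073 (2019).

[4] A. Simonetto, E. Dall'Anese, S. Paternain, G. Leus and G. B. Giannakis, Time-varying convex optimization: time-structured algorithms and applications, *Proc. IEEE* 108 (2020), 2032–2048. arXiv:2006.08500.

[5] T. Kamijima, N. Marumo and A. Takeda, A simple yet highly accurate prediction-correction algorithm for time-varying optimization, arXiv:2504.05798 (2025).

[6] N. Musavi, O. J. R. Chuy, M. Ornik and M. T. Hale, Computationally constrained first-order prediction-correction approach for time-varying convex optimization, arXiv:2610.38820 (2026).

[7] H. Liu and P. Grigas, New methods for parametric optimization via differential equations, arXiv:2306.08812 (2023).

[8] M. Fazlyab, S. Paternain, V. M. Preciado and A. Ribeiro, Prediction-correction interior-point method for time-varying convex optimization, *IEEE Trans. Automat. Control* 63 (2018), 1973–1986.

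[9] B. T. Polyak, *Introduction to Optimization*, Optimization Software, New York, 1987.
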